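\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title{A four-dimensional proof that torsion kills the contact invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, using only the Heegaard Floer homology of
closed 3-manifolds, that positive $2\pi$-torsion forces the integral
Ozsv\'ath-Szab\'o contact invariant to be zero.
\end{abstract}

\maketitle

Ozsv\'ath and Szab\'o~\cite{OSz3} attached to every closed contact
3-manifold $(M,\xi)$ a class $c(M,\xi)\in\HFh(-M)$, well defined up
to sign. In 2007, Ghiggini, Honda and Van Horn-Morris~\cite{GHV}
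showed that Giroux torsion kills this class. Their argument takes
place in sutured Floer homology and rests on the relative contact
invariant of Honda, Kazez and Mati\'c~\cite{HKM1}. The purpose of
this note is to obtain the same theorem directly from the basic
properties of cobordism maps between closed 3-manifolds.

Let $(x,y,t)$ be coordinates on $T^2\times\R=\R^2/\Z^2\times\R$, and
put $\alpha=\cos(2\pi t)\,dx-\sin(2\pi t)\,dy$. One says that
$(M,\xi)$ has {\em positive $2\pi$-torsion} when it contains an
embedded copy of $(T^2\times[0,1],\ker\alpha)$.

\begin{thm}[Vanishing Theorem, \cite{GHV}]\label{main}
Let $(M,\xi)$ be a closed contact 3-manifold with positive
$2\pi$-torsion. Then $c(M,\xi)=0$ in $\HFh(-M;\Z)$.
\end{thm}

All the Floer groups below have untwisted integer coefficients. With
twisted coefficients the invariant can survive, and its behavior was
determined by Ghiggini and Honda~\cite{GH}.

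Theorem~\ref{main} confirmed a conjecture of
Ghiggini~\cite[Conjecture~8.3]{Gh}, and it implies Gay's
theorem~\cite{Ga} that torsion obstructs strong fillability. Later
proofs are due to Massot~\cite{Mas} and Mathews~\cite{Mat}, who use
the gluing maps of \cite{HKM2}, and, over $\Z/2\Z$, to Juh\'asz and
Kang~\cite{JK}, who compute with a partial open book. Like the
original, each of them goes through the sutured invariant of a
thickened torus with convex boundary. The present proof needs no
sutured Floer homology, no convex surfaces, and no classification of
tight contact structures. The only Floer groups which have to be
known are those of $S^3$ and of the zero-surgery on a trefoil.

The closest earlier work is that of Lisca and Stipsicz~\cite{LS}.
They do Legendrian surgery on closed leaves in the torsion layer,
guided by the relation $(a^3b)^3=1$ between Dehn twists, and obtain a
cobordism $W$ with $b_2^+(W)>0$. This yields $c(M,\xi)=0$ provided
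that $HF_{\rm red}(M)=0$ and that either $b_1(M)\leq 1$ or $\xi$ has
positive $4\pi$-torsion \cite[Theorem~1.4]{LS}. Lemma~\ref{leaves}
and the argument for Lemma~\ref{zero} follow their paper, and the
word \eqref{word} is an initial segment of one of theirs. The new
step is to apply the $b_2^+$ argument to a fixed piece $X\subset W$
instead of $W$. The boundary of $X$ has $HF_{\rm red}=0$ whatever $M$
is, so all the extra hypotheses disappear. The cut used in
Lemma~\ref{split} is borrowed from the proof of
\cite[Lemma~8.2]{OSz4}, and elliptic fibrations on cobordisms of this
kind also appear in \cite{GH}.

Manifolds are connected and oriented throughout. A cobordism $W$ and
a structure $\fs\in\Spinc(W)$ induce maps $F^-_{W,\fs}$,
$F^\infty_{W,\fs}$ and $\Fh_{W,\fs}$, defined up to
sign~\cite{OSz4}. They commute with the maps
\[
\iota\colon HF^-\to HF^\infty,\qquad p\colon HF^-\to\HFh,
\]
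which come from inverting $U$ and from setting $U=0$ in $CF^-$. The
map $\Fh_{W,\fs}$ also depends on an arc in $W$ joining the
basepoints~\cite{Ze}; the vanishing statements below hold for every
such arc. By a {\em 2-handlebody} we mean a 4-ball with 2-handles
attached. A 2-handlebody $Z$ is viewed as a cobordism from $S^3$ to
$\bdry Z$ by deleting a ball, and $1$ denotes a generator of
$\HFh(S^3)\cong\Z$. Besides the K\"unneth formula, we use the
following results on Heegaard Floer homology.

\begin{thm}[Ozsv\'ath-Szab\'o]\label{facts}\mbox{}
\begin{enumerate}
\item {\rm\cite[Theorem~3.4]{OSz4}} If $W$ is a cobordism $W_1$
followed by a cobordism $W_2$, then
\[
\Fh_{W_2,\fs_2}\circ\Fh_{W_1,\fs_1}=\sum_{\fs}\pm\Fh_{W,\fs},
\]
where $\fs$ runs over the elements of $\Spinc(W)$ which restrict to
$\fs_1$ on $W_1$ and to $\fs_2$ on $W_2$.
\item {\rm\cite[Lemma~8.2]{OSz4}} If $b_2^+(W)>0$, then
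$F^\infty_{W,\fs}=0$ for every $\fs$.
\item {\rm\cite[Section~8.1]{OSz1}} If $Y$ is the zero-surgery on a
trefoil, with either orientation, then $HF_{\rm red}(Y)=0$. In other
words, the map $\iota\colon HF^-(Y)\to HF^\infty(Y)$ is injective.
\end{enumerate}
\end{thm}

The contact invariant enters only through its naturality under
Legendrian surgery.

\begin{lemma}\label{surgery}
Let $(M',\xi')$ be the result of Legendrian surgery on a link in
$(M,\xi)$, and regard the trace $W$ of the surgery as a cobordism
from $-M'$ to $-M$. Then $c(M,\xi)$ lies in the sum of the images of
the maps $\Fh_{W,\fs}$, $\fs\in\Spinc(W)$.
\end{lemma}

\begin{proof}
For a knot, $c(M,\xi)=\sum_{\fs}\pm\Fh_{W,\fs}(c(M',\xi'))$ by
\cite[Theorem~4.2]{OSz3}; see also \cite[Section~2]{LS}. For a link,
attach the handles one at a time and apply Theorem~\ref{facts}(1).
\end{proof}

We first locate the curves on which the surgery will be done.

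\begin{lemma}\label{leaves}
Suppose $(M,\xi)$ has positive $2\pi$-torsion. Then there are a
thickened torus $T^2\times J\subset M$, interior points
$t_1<\dots<t_6$ of the interval $J$, and simple closed curves
$a,b\subset T^2$ meeting transversely in one point, such that
$T^2\times\{t_i\}$ is foliated by Legendrian curves parallel to $a$
for $i$ odd and to $b$ for $i$ even. The contact framing of each of
these curves is the framing given by its torus.
\end{lemma}

\begin{proof}
The given contact embedding of $(T^2\times[0,1],\ker\alpha)$ extends
to $T^2\times J$, where $J=[-\varepsilon,1+\varepsilon]$ and
$\varepsilon>0$ is small. Indeed, extend it smoothly, and define the
pullback of $\xi$ by a form $\alpha'$ equal to $\alpha$ on
$T^2\times[0,1]$. The forms $(1-s)\alpha+s\alpha'$, $0\leq s\leq 1$,
are contact near $T^2\times[0,1]$, and their Gray vector field
vanishes on it. Its time-one flow is therefore defined nearby, and
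corrects the smooth extension to a contact one.

The characteristic foliation of $T^2\times\{t\}$ is linear, with
direction $(\sin 2\pi t,\cos 2\pi t)$. Choose a positive integer $n$
so large that $\delta=\frac{1}{2\pi}\arctan\frac1n<\varepsilon$. Let
$a$ and $b$ be linear curves with directions $(0,1)$ and $(1,n)$, and
take
\[
(t_1,\dots,t_6)=
\bigl(0,\ \delta,\ \tfrac12,\ \tfrac12+\delta,\ 1,\ 1+\delta\bigr).
\]
The two framings agree because $\ker\alpha$ contains the vector field
$\bdry_t$, which is transverse to the tori.
\end{proof}

Let $X\to D^2$ be the Lefschetz fibration with fiber $T^2$ whose
fourteen vanishing cycles are, in order, the letters of the word
\begin{equation}\label{word}
a^4\,b\,a^3\,b\,a^3\,b^2=a\,(a^3b)^3\,b.
\end{equation}
Thus $X$ is $T^2\times D^2$ with 2-handles attached along these
curves, which are placed in successive fibers over $\bdry D^2$ and
framed by $-1$ relative to the fibers \cite[Section~8.2]{GS}.

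\begin{lemma}\label{fibration}
The manifold $X$ is a 2-handlebody with $b_2^+(X)>0$. Its boundary is
the zero-surgery on a trefoil, and $H_2(\bdry X)$ is generated by a
fiber.
\end{lemma}

\begin{proof}
The product $T^2\times D^2$ has a 0-handle, two 1-handles and a
2-handle. One handle attached along $a$ and one attached along $b$
cancel the two 1-handles, so $X$ is a 2-handlebody.

In the basis $a,b$ of $H_1(T^2)$, suitably oriented, the Dehn twists
along $a$ and $b$ are
\[
A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The matrix $A^3B$ has trace $-1$, so $(A^3B)^3=I$. By \eqref{word},
the torus bundle $\bdry X$ has monodromy $AB$, which is the monodromy
of a trefoil. (Reading the word backwards gives the conjugate matrix
$BA$.) Hence $\bdry X$ is the zero-surgery on a trefoil. Its second
homology is generated by the capped-off Seifert surface, which is a
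fiber.

Place the critical values $z_1,\dots,z_{14}$ in order along a line,
and let $C$ be a round circle enclosing exactly $z_2,\dots,z_{13}$.
The monodromy around $C$ is $(A^3B)^3=I$, so the part of $X$ over $C$
is $T^2\times C$. The torus $R=b\times C$ can be displaced to lie
over a parallel circle, so $R\cdot R=0$. The vanishing cycles of
$z_1$ and $z_2$ are both $a$, so their thimbles form a sphere $S$
over the segment $[z_1,z_2]$. This segment crosses $C$ once, and in
the fiber over the crossing $S$ and $R$ cut out the curves $a$ and
$b$. Thus $S\cdot R=1$ for a suitable orientation of $R$, and
$(S+kR)^2=S\cdot S+2k$ is positive for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
On the six tori of Lemma~\ref{leaves} choose $4,1,3,1,3,2$ distinct
leaves, respectively, and let $W$ be the trace of Legendrian surgery
on these fourteen curves. It consists of $M\times[0,1]$ and fourteen
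2-handles attached to $M\times\{1\}$, each with framing $-1$ relative
to its torus. Parallel attaching curves can be slid smoothly onto
distinct nearby tori. Since $J\times[\frac12,1]$ is a disk, the union
of $T^2\times J\times[\frac12,1]$ with the handles is then a copy of
$X$. Push it into the interior of $W$.

A fiber of $X$ is homologous in $W$ to a torus in
$M\times\{0\}\subset\bdry W$. By Lemma~\ref{fibration}, the map
$H_2(\bdry X)\to H_2(W,\bdry W)$ is therefore zero. Now regard the
same oriented manifold $W$ as a cobordism ending at $-M$.
Lemma~\ref{zero} below shows that $X$ induces the zero map on $\HFh$
in every $\Spinc$-structure, and Lemma~\ref{split} shows that $W$
inherits this property. Hence $c(M,\xi)=0$ by Lemma~\ref{surgery}.
\end{proof}

\begin{lemma}\label{zero}
$\Fh_{X,\ft}(1)=0$ for every $\ft\in\Spinc(X)$.
\end{lemma}

\begin{proof}
Since $b_2^+(X)>0$, Theorem~\ref{facts}(2) gives
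$\iota\circ F^-_{X,\ft}=F^\infty_{X,\ft}\circ\iota=0$. By
Theorem~\ref{facts}(3), $\iota$ is injective on $HF^-(\bdry X)$, so
$F^-_{X,\ft}=0$. Therefore
$\Fh_{X,\ft}\circ p=p\circ F^-_{X,\ft}=0$. This proves the lemma,
because $p\colon HF^-(S^3)\to\HFh(S^3)$ is the surjection
$\Z[U]\to\Z$.
\end{proof}

\begin{lemma}\label{split}
Let $W$ be a cobordism from $Y_0$ to $Y_1$, and let $Z$ be a
2-handlebody in its interior for which
$H_2(\bdry Z)\to H_2(W,\bdry W)$ is zero. If $\Fh_{Z,\ft}(1)=0$ for
every $\ft\in\Spinc(Z)$, then $\Fh_{W,\fs}=0$ for every
$\fs\in\Spinc(W)$.
\end{lemma}

\begin{proof}
As $Z$ is a regular neighborhood of a 2-complex, we can isotope it
off the arc joining the basepoints. Let $W_1$ be the union of $Z$, a
collar of $Y_0$, and a tube which connects them and avoids the arc.
Let $W_2$ be the closure of $W\setminus W_1$. Then $W_1$ is a
cobordism from $Y_0$ to $Y'=Y_0\#\bdry Z$, obtained by attaching the
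2-handles of $Z$ along a framed link in a ball of $Y_0$. We may take
this ball to lie next to the basepoint. Fix $\fs\in\Spinc(W)$ and put
$\fs_i=\fs|_{W_i}$.

A Heegaard triple for $W_1$ is the connected sum, at the basepoints,
of a triple for $Y_0\times[0,1]$ and a triple for the framed link in
$S^3$. The disks and triangles counted in the hat theory avoid the
basepoint, and hence the neck. So the chain complexes are tensor
products \cite[Proposition~6.1]{OSz2}, and the triangle map is the
tensor product of the two triangle maps (compare
\cite[Proposition~4.4]{OSz1}). Thus, for every
$u\in\HFh(Y_0,\fs|_{Y_0})$,
\[
\Fh_{W_1,\fs_1}(u)=\pm\,u\otimes\Fh_{Z,\fs|_Z}(1)=0.
\]

The $\Spinc$-structures on $W$ which restrict to $\fs_1$ and $\fs_2$
form an orbit of the image of the Mayer-Vietoris coboundary
$H^1(Y')\to H^2(W)$. Up to sign, this coboundary is Poincar\'e dual
to the map
\[
H_2(Y')=H_2(Y_0)\oplus H_2(\bdry Z)\longrightarrow H_2(W,\bdry W)
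\]
induced by inclusion. The latter is zero on the first summand because
$Y_0\subset\bdry W$, and on the second by hypothesis. So the orbit
consists of $\fs$ alone, and Theorem~\ref{facts}(1) gives
$\Fh_{W,\fs}=\pm\Fh_{W_2,\fs_2}\circ\Fh_{W_1,\fs_1}=0$.
\end{proof}

\end{document}
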